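\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}

\begin{document}

\title[A short proof of the Kolmogorov condition]{A short proof of the
Kolmogorov condition near hyperbolic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Zung's asymptotic formula for the Hessian
determinant of an integrable Hamiltonian near a nondegenerate
hyperbolic singular fiber of any corank. It rests on an integral along
a plane hyperbola, a comparison of volumes, and the chain rule.
\end{abstract}

\maketitle

\section{Introduction}

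In its classical form, the KAM theorem (see \cite{Arnold}) applies to
an integrable Hamiltonian $H$ which satisfies the Kolmogorov condition
$\det(\partial^2H/\partial I_i\partial I_j)\neq0$, where
$I_1,\dots,I_n$ are action variables. The actions are seldom known
explicitly, so it is useful to be able to deduce this condition from
the singularities of the system.

Zung \cite{Zung2007} did this for nondegenerate hyperbolic singular
fibers $N$ of any corank $k$. Under natural assumptions on $H$, he
showed that on the Liouville tori near $N$
\begin{equation}\label{eqn:Main}
\det\left(\frac{\partial^2H}{\partial I_i\partial I_j}\right)
=\frac{g}{\prod_{i=1}^kF_{n-k+i}\,(\ln|F_{n-k+i}|)^3},
\end{equation}
where the $F_{n-k+i}$ are first integrals whose zero sets make up the
bifurcation diagram, and $g$ has a finite non-zero limit at $N$. The
aim of this note is to give a simpler proof of this theorem.

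Before Zung, Kn\"orrer \cite{Knorrer} had obtained the Kolmogorov
condition almost everywhere near hyperbolic fibers of corank 1 and 2.
Rink \cite{Rink} and Dullin and V\~u Ng\d{o}c \cite{DV2004} found
asymptotic formulas near simple focus-focus fibers. The latter authors
also studied the actions and the KAM conditions near
hyperbolic-hyperbolic points in two degrees of freedom \cite{DV2007}.
Biasco and Chierchia \cite{BC1,BC2} analyze the actions and the twist
near separatrices of analytic systems with one degree of freedom and
parameters. For arbitrary corank, the only proof we know of is the one
in \cite{Zung2007}.

That proof starts from an expansion $\psi F\ln F+\phi$ of each singular
action, with $\psi,\phi$ smooth and $\psi(0)\neq0$. The expansion is
derived, in outline, from the symplectic normal forms of Eliasson
\cite{Eliasson} and Miranda and Zung \cite{MZ}. The Jacobian matrix of
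the actions is then inverted entry by entry, and the resulting
expressions for the frequencies are differentiated. We use the same
cycles as Zung, and like him we cut them into pieces near the saddles.
The rest is shortened in three ways.
\begin{itemize}
\item We need neither the expansion nor the normal forms. It is enough
that $F\,\partial^2I/\partial F^2$ has a limit, and this is seen in an
ordinary Morse chart on a surface.
\item That these limits are non-zero follows, for all the actions at
once, from the positivity of the Liouville volume.
\item We do not differentiate the frequencies. The chain rule shows
that the Hessian of $H$ is congruent to a matrix which becomes block
triangular in the limit, once its rows are rescaled.
\end{itemize}
Each of these tools is classical. In particular, the analysis of area
forms near a plane saddle is familiar from \cite{CV,DMT}. The only
result about singularities that we quote is the product description of
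a neighborhood of $N$, which is already needed to state the theorem.

Section 2 contains the hypotheses and the statement. In Section 3 we
estimate the derivatives of the actions, and in Section 4 we deduce
(\ref{eqn:Main}).

\section{Hyperbolic singular fibers}

The setting is that of \cite[Section 2]{Zung2007}. Let
${\bf F}=(F_1,\dots,F_n)$ be a smooth proper momentum map of an
integrable system on a symplectic manifold $(M^{2n},\omega)$. The
\emph{fibers} are the connected components of the level sets of
${\bf F}$. They form the base space $\cB$, and $N_z$ is the fiber over
$z\in\cB$. The Hamiltonian $H$ is a smooth function on $M$ which is
constant on the fibers.

A point where $d{\bf F}$ has corank $l\geq1$ is \emph{nondegenerate
hyperbolic} if, after local reduction, the quadratic parts of the
integrals span the same space as $p_1q_1,\dots,p_lq_l$ in some linear
symplectic coordinates. A fiber $N=N_x$ is a \emph{nondegenerate
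hyperbolic singularity of corank $k$} if:

\smallskip
1) All singular points of $N$ are nondegenerate hyperbolic, and their
largest corank is $k$.

2) The critical values of ${\bf F}$ on a neighborhood of $N$ form $k$
smooth hypersurfaces through ${\bf F}(N)$ in general position.
\smallskip

Put $m=n-k$. We use the decomposition theorem of \cite{Zung1996} (see
also \cite[Chapter 9]{BF}) in the smooth form in which it enters the
hypotheses of \cite{Zung2007}. A saturated neighborhood $\cU$ of $N$ is
identified, by a diffeomorphism which need not be symplectic, with
\begin{equation}\label{eqn:Product}
(\bbT^m\times D^m\times U_1\times\dots\times U_k)/\Gamma .
\end{equation}
Each $U_i$ is a surface fibered by the level curves of a Morse
function. It retracts onto its only singular fiber $K_i$, a compact
connected graph whose vertices are saddles, and $U_i\setminus K_i$ is a
finite union of annuli fibered by circles. The fibers of the system are
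the images of the products of a torus $\bbT^m\times\{d\}$ with fibers
of the $U_i$. The finite group $\Gamma$ acts freely and componentwise,
and trivially on the disk $D^m$. Moreover there are smooth actions
$I_1,\dots,I_m$ on $\cU$, which generate a locally free
$\bbT^m$-action preserving the fibers.

Fix a point $y\in N$ of corank $k$. Its components in the $U_i$ are
saddles; denote them by $\hat y=(\hat y_1,\dots,\hat y_k)$. The image
$P$ of $\bbT^m\times D^m\times\{\hat y\}$ is the \emph{center
manifold}. It carries a regular integrable system with actions
$I_1,\dots,I_m$. The remaining hypotheses are as follows.

\smallskip
3) The linearization at $y$ of the system of $H$, reduced by the
$\bbT^m$-action, has no zero eigenvalue. Equivalently, the Hessian of
$H$ at $y$, on the level set of $(I_1,\dots,I_m)$, is nondegenerate
transversally to the orbit of $y$.

4) If $k<n$, then
$\det(\partial^2(H|_P)/\partial I_i\partial I_j)_{i,j\leq m}\neq0$ at
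$y$.

5) $F_j=I_j$ for $j\leq m$, and $F_{m+i}$ is a $\Gamma$-invariant Morse
function on $U_i$ which defines its fibration and vanishes on $K_i$.
\smallskip

In \cite{Zung2007}, condition 3) is also written in local normal
coordinates, as $\partial H/\partial(p_{m+i}q_{m+i})\neq0$ for all $i$.
The other variables $p_1,\dots,p_m$ must then be the actions
$I_1,\dots,I_m$, which is how the condition is used there. (Otherwise
$H=I_1+I_1^2$, with $n=2$, $k=1$, would qualify by taking
$p_1=I_1+p_2q_2$.)

\begin{thm}[Zung]\label{thm:Main}
Let $N_x$ be a nondegenerate hyperbolic singularity of corank $k$,
$1\leq k\leq n$, and assume 3), 4) and 5). Let $C$ be a connected
component of the regular part of a small neighborhood of $x$ in $\cB$,
and let $I_1,\dots,I_n$ be action variables on $C$. Then
(\ref{eqn:Main}) holds on $C$ with a smooth function $g$, and
$\lim_{z\to x}g(z)$ exists and is not zero. In particular, the
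Kolmogorov condition holds at every regular point of $\cB$ close enough
to $x$.
\end{thm}

\section{Asymptotics of the action functions}

An invertible affine change of the actions multiplies the determinant
in (\ref{eqn:Main}) by a positive constant. So we may use the actions
attached to any basis of $H_1(N_z;\bbR)$. For the same reason we may
pass to a finite covering and assume that $\Gamma$ is trivial.

Write ${\bf F}=(a,t)$, with $a_j=I_j$ and $t_i=F_{m+i}$, and assume
${\bf F}(N)=0$. We may take $a$ as the coordinate on $D^m$. Indeed, for
all $u\in\prod K_i$ the map $d\mapsto a(d,u)$ is one and the same chart
of $D^m$. Hence $(\varphi,d,u)\mapsto(\varphi,a(d,u),u)$ is a
diffeomorphism near $N$, and it takes fibers to fibers.

The component $C$ is determined by the choice of one annulus in each
$U_i\setminus K_i$, so there are finitely many such components. After
changing signs, $t_i>0$ on the chosen annulus. Let $S_i(s)$ be its
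circle $t_i=s$, oriented continuously in $s$. Then $(a,t)$ are
coordinates on $C$, with $|a_j|<\epsilon$ and $0<t_i<\epsilon$. All
limits below are taken as $(a,t)\to0$ in $C$, that is, as $z\to x$.

Since $K_i$ is connected, the annulus is adjacent to a saddle. So there
are a Morse chart $t_i=\xi\eta$ and a $\delta>0$ such that, for small
$s>0$, the circle $S_i(s)$ contains the arc
\begin{equation}\label{eqn:Arc}
\xi\eta=s,\qquad s/\delta\leq\eta\leq\delta .
\end{equation}
Let $\sigma_i(s)$ be the point $(\xi,\eta)=(\delta,s/\delta)$, which is
defined for small $s$ of either sign. The smooth map
\[
\sigma(a,t)=(0,a,\sigma_1(t_1),\dots,\sigma_k(t_k))\in\cU
\]
is defined near $0\in\bbR^n$, and it is a section of the fibration over
$C$.

Fix $i$, and let $\lambda$ stand for the $n-1$ variables other than
$t_i$, ranging over a small closed cube $\Lambda$ centered at $0$.
Replacing $\sigma_i(t_i)$ in the last formula by an arbitrary point of
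$U_i$ gives a smooth map $U_i\times\Lambda\to\cU$. The pull-back of
$\omega$ by this map has a primitive $\theta$, because
$U_i\times\Lambda$ retracts onto a graph. Let $\theta_\lambda$ be the
restriction of $\theta$ to $U_i\times\{\lambda\}$, and put
\[
J_i(a,t)=\int_{S_i(t_i)}\theta_\lambda .
\]
By Stokes' formula, an increment of $J_i$ is the symplectic area swept
out by the cycle $S_i$ of $N_z$. Thus $J_i$ is the action attached to
this cycle.

The cycles $S_i$ form a basis of the kernel of the projection
$H_1(N_z;\bbR)\to H_1(\bbT^m;\bbR)$. The periodic orbits of
$I_1,\dots,I_m$ project to a basis of $H_1(\bbT^m;\bbR)$: this holds
for the orbits through $y$, hence by homotopy for all orbits. So we can
use $(a,J)$ as action variables on $C$. Put
$A=\partial(a,J)/\partial(a,t)$.

\begin{lem}\label{lem:Plane}
Let $\alpha_\lambda$, $\lambda\in\Lambda$, be a smooth family of
1-forms on $U_i$, and let $\Pi(s,\lambda)=\int_{S_i(s)}\alpha_\lambda$.
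Then $\Pi=O(1)$ and $\partial_s\Pi=O(|\ln s|)$ as $s\to0$, uniformly in
$\lambda$. As $(s,\lambda)\to0$, the functions $s\,\partial_s^2\Pi$ and
$\partial_s\Pi/\ln s$ tend to the same finite limit.
\end{lem}

\begin{proof}
The circles $S_i(s)$ have bounded length, so $\Pi$ is bounded. It
suffices to show that $s\,\partial_s^2\Pi$ extends continuously to
$\{0\}\times\Lambda$, since the claims about $\partial_s\Pi$ then
follow by integration in $s$.

By a partition of unity near $K_i$, we may assume that the
$\alpha_\lambda$ are supported in a compact subset of a square chart in
which $t_i=\xi$ or $t_i=\xi\eta$. Each branch of the curve $t_i=s$ in
the chart lies on $S_i(s)$ either for all small $s>0$ or for none. If
$t_i=\xi$, then $\Pi$ is smooth up to $s=0$. If $t_i=\xi\eta$, it is
enough by symmetry to treat the branch $\xi,\eta>0$. Write
$d\alpha_\lambda=\rho\,d\xi\wedge d\eta$ and extend $\rho$ by zero. By
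Stokes' formula and $d\xi\wedge d\eta=ds\wedge d\eta/\eta$, we have, up
to a fixed sign,
\[
\partial_s\Pi=\int_0^\infty\rho(s/\eta,\eta)\,\frac{d\eta}{\eta}.
\]
Differentiate, and then substitute $\xi=s/\eta$:
\[
s\,\partial_s^2\Pi
=\int_0^\infty\rho_\xi(s/\eta,\eta)\,\frac{s\,d\eta}{\eta^2}
=\int_0^\infty\rho_\xi(\xi,s/\xi)\,d\xi .
\]
By dominated convergence, the last integral is continuous in
$(s,\lambda)$ up to $s=0$.
\end{proof}

\begin{prop}\label{prop:Actions}
There are constants $c_1,\dots,c_k\neq0$ such that
\begin{equation}\label{eqn:Limits}
\frac1{\ln t_i}\frac{\partial J_i}{\partial t_j}\to c_i\delta_{ij},
\qquad
\frac{\det A}{\prod_i\ln t_i}\to\prod_ic_i,
\qquad
t_i\frac{\partial^2J_i}{\partial t_i^2}\to c_i .
\end{equation}
If $v,w$ are among the variables $(a,t)$ and both differ from $t_i$,
then
\begin{equation}\label{eqn:Bounds}
\frac{\partial^2J_i}{\partial t_i\partial v}=O(|\ln t_i|),
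\qquad
\frac{\partial^2J_i}{\partial v\partial w}=O(1).
\end{equation}
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:Plane} to $\theta_\lambda$,
$\partial_v\theta_\lambda$ and $\partial_v\partial_w\theta_\lambda$,
and note that $\det A=\det(\partial J_i/\partial t_j)$. This gives
everything except $c_i\neq0$.

Consider the Liouville volume of the union of the tori over a small box
$E\subset C$. In action-angle variables, it is a fixed positive
multiple of $\int_E|\det A|\,da\,dt$. Now keep only the points whose
component in each $U_i$ lies on an arc (\ref{eqn:Arc}). They stay in a
fixed compact set on which the Liouville measure is at least a positive
constant times
\[
d\varphi\,da\prod_id\xi_i\,d\eta_i
=d\varphi\,da\,dt\prod_i\frac{d\eta_i}{\eta_i}.
\]
So the volume is at least
$\mathrm{const}\cdot\int_E\prod_i\ln(\delta^2/t_i)\,da\,dt$. Shrinking
$E$ to a point gives
$|\det A|\geq\mathrm{const}\cdot\prod_i\ln(\delta^2/t_i)$, with a
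positive constant. By (\ref{eqn:Limits}), $\prod_ic_i\neq0$.
\end{proof}

\section{Proof of Theorem \ref{thm:Main}}

The function $h=H\circ\sigma$ is smooth near $0\in\bbR^n$, and
$H=h(a,t)$ on $C$. Put
\[
Q=\left(\frac{\partial^2h}{\partial a_i\partial a_j}(0)\right)_{i,j\leq m},
\qquad
\kappa_i=\frac{\partial h}{\partial t_i}(0),
\]
with $\det Q=1$ if $m=0$. We first translate conditions 3) and 4).

\begin{lem}\label{lem:Conditions}
We have $\det Q\neq0$, and $\kappa_i\neq0$ for all $i$.
\end{lem}

\begin{proof}
The points $\sigma(a,0)$ and $(0,a,\hat y)$ lie on the same fiber. So
$h(a,0)$ is $H|_P$, and 4) says that $\det Q\neq0$.

Condition 3) says that the function $\bar H(u)=H(0,0,u)-H(y)$ on
$\prod U_i$ has a nondegenerate Hessian at $\hat y$. This function does
not change when $u_i$ moves in $K_i$, and the two branches of $K_i$ at
$\hat y_i$ are transversal. Hence $\partial\bar H/\partial u_i=0$
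wherever $u_i=\hat y_i$, and the Hessian is block diagonal. Its $i$-th
block is the Hessian of the function $H_i$ on $U_i$ obtained from
$\bar H$ by fixing $u_j\in K_j$ for $j\neq i$. The choice of these
$u_j$ does not affect $H_i$.

As $H_i$ vanishes on $K_i$, Hadamard's lemma in the charts $t_i=\xi$
and $t_i=\xi\eta$ gives $H_i=\mu t_i$ with $\mu$ smooth. The function
$\mu$ is constant on each regular circle. By continuity it is constant
on each edge of $K_i$, hence on the connected graph $K_i$. This
constant is not zero, since the Hessian of $H_i$ at $\hat y_i$ is
$\mu(\hat y_i)$ times that of $t_i$. It equals $\kappa_i$, since on the
$t_i$-axis $h-h(0)=H_i(\sigma_i(t_i))=\mu(\sigma_i(t_i))\,t_i$.
\end{proof}

Now write $H=\cH(a,J)$ on $C$, and let
$\Omega_i=\partial\cH/\partial J_i$. A double prime will denote the
Hessian matrix of a function in its own variables. Differentiating
$h(a,t)=\cH(a,J(a,t))$ once and twice, we get
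\begin{equation}\label{eqn:Chain}
\frac{\partial h}{\partial t_j}
=\sum_{i=1}^k\Omega_i\frac{\partial J_i}{\partial t_j},
\qquad
A^{T}\cH''A=h''-\sum_{i=1}^k\Omega_iJ_i''=:G .
\end{equation}
The first identity is a linear system for the unknowns
$\Omega_i\ln t_i$. By (\ref{eqn:Limits}), its matrix tends to the
invertible matrix $\mathrm{diag}(c_i)$. Therefore
\[
\Omega_i\ln t_i\to\kappa_i/c_i .
\]
With Proposition \ref{prop:Actions}, this describes the matrix
$\Omega_iJ_i''$. Its $(t_i,t_i)$ entry is
$(\kappa_i+o(1))/(t_i\ln t_i)$, the other entries of the row and column
of $t_i$ are bounded, and all remaining entries tend to $0$.

Multiply the row $t_i$ of $G$ by $t_i\ln t_i$, for each $i$. Since
$t_i\ln t_i\to0$, the resulting matrix is
\[
\begin{pmatrix}
Q+o(1)&O(1)\\
o(1)&-\mathrm{diag}(\kappa_i)+o(1)
\end{pmatrix},
\]
and its determinant tends to $(-1)^k\det Q\,\prod_i\kappa_i$. By
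(\ref{eqn:Chain}) and (\ref{eqn:Limits}), the smooth function
$g=\det\cH''\cdot\prod_it_i(\ln t_i)^3$ on $C$ therefore satisfies
\[
g=\frac{\det G\cdot\prod_it_i\ln t_i}
{\big(\det A\,/\prod_i\ln t_i\big)^2}
\ \longrightarrow\
(-1)^k\det Q\,\prod_{i=1}^k\frac{\kappa_i}{c_i^2}.
\]
This limit is not zero by Lemma \ref{lem:Conditions}, which proves
(\ref{eqn:Main}). The last assertion of the theorem follows because
there are only finitely many components $C$. \qed

\end{document}
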